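\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}

\title[Sharp bounds for inducing stability data]{Sharp bounds for inducing stability data and maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

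\begin{document}

\begin{abstract}
We study when a stability data with wide semistable subcategories is induced by a stability function. We determine all sequences of numbers of stable objects per phase that guarantee an inducing function, extending the six-phase theorem of Li and Qu. We also show that an inducing function exists, for any number of phases, if at most five stable objects are not simple. Consequently, the shortest counterexample to the red-path conjecture of Br\"ustle--Smith--Treffinger in rank $d\geq3$ has length exactly $d+6$, and there is none in smaller rank. Finally, we classify the Dynkin quivers for which the conjecture holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harder--Narasimhan (HN) filtrations in an abelian length category can be obtained in two ways. One may start from a stability function with the see-saw property, as Rudakov did \cite{Ru}. One may also prescribe the semistable subcategories directly, as in the stability data of Gorodentsev, Kuleshov and Rudakov \cite{GKR}. Every stability function gives a stability data, which we then call \emph{induced}. Br\"ustle, Smith and Treffinger showed that the semistable subcategories of an induced stability data are wide \cite[Proposition~2.20]{BST}. We call a stability data \emph{wide} if it has this property, and we call the simple objects of its semistable subcategories \emph{stable}.

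Maximal green sequences correspond to wide stability data with finitely many phases and one stable object in each phase \cite{Ig,LL,LQ2}. Br\"ustle, Smith and Treffinger conjectured that each of them is induced by a red path, and hence by a stability function \cite[Conjecture~4.14]{BST}. Li and Qu recently characterized induced stability data by linear inequalities in the Grothendieck group \cite[Theorem~3.9]{LQ}. They proved that every wide stability data with at most six phases is induced, and that this fails for seven phases \cite[Theorem~4.9 and Example~4.10]{LQ}. For maximal green sequences they proved the conjecture in length at most six and disproved it in length eleven and rank four \cite[Corollary~5.3 and Example~5.5]{LQ}.

Our first result takes into account the number of stable objects in each phase. Case~(1) is due to Li and Qu, who also show that the function can be chosen with rational values in that case.

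\begin{theorem}\label{thm:A}\textup{\textbf{(Theorem~\ref{thm:phases})}}
Consider a wide stability data with phases $\varphi_1<\dots<\varphi_n$ on an essentially small abelian length category, and let $r_i$ be the number of stable objects of phase $\varphi_i$. It is induced in each of the following cases:
\begin{enumerate}
\item $n\leq6$;
\item $n=7$, and $r_3=1$ or $r_5=1$;
\item $n=8$ and $r_3=r_6=1$.
\end{enumerate}
Every other sequence $(r_1,\dots,r_n)$ of positive integers occurs for a wide stability data that is not induced.
\end{theorem}

The second result places no restriction on the phase set or on the rank.

\begin{theorem}\label{thm:B}\textup{\textbf{(Theorem~\ref{thm:five} and Example~\ref{ex:nine})}}
A wide stability data on an essentially small abelian length category $\cA$ is induced if at most five of its stable objects are not simple in $\cA$. The number five cannot be replaced by six.
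\end{theorem}

This gives the exact length at which the red-path conjecture first fails, in every rank.

\begin{theorem}\label{thm:C}\textup{\textbf{(Theorem~\ref{thm:mgs})}}
A maximal green sequence of length $m$ in an abelian length category of rank $d$ is induced by a red path if $d\leq2$ or $m\leq d+5$. For every $d\geq3$, some algebra of rank $d$ has a maximal green sequence of length $d+6$ that is not induced by any stability function. For $d\geq4$ it can be chosen to be a path algebra.
\end{theorem}

In particular, the conjecture holds in length at most eight and fails in length nine. We also determine the Dynkin quivers for which it holds in all lengths.

\begin{theorem}\label{thm:D}\textup{\textbf{(Theorem~\ref{thm:dynkin})}}
For a connected Dynkin quiver $Q$, the following are equivalent:
\begin{enumerate}
\item every wide stability data on $\md KQ$ is induced;
\item every maximal green sequence in $\md KQ$ is induced by a red path;
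\item either $Q$ has type $D_4$ and its branch vertex is a sink or a source, or $Q$ has type $A$ and no four of its arrows, consecutive or not, read $\to\,\to\,\leftarrow\,\leftarrow$ or $\leftarrow\,\leftarrow\,\to\,\to$ from left to right.
\end{enumerate}
\end{theorem}

The proofs start from two results of \cite{LQ}: the criterion above, and the finite length of certain tilted hearts. Li and Qu construct linear forms phase by phase. We study instead a hypothetical obstruction, and follow its coordinates through the simplicial cones of the tilted hearts. For a maximal green sequence these are the familiar cones of $c$-vectors. A wrong sign can first appear only at a stable object all of whose composition factors occur in both earlier and later stable objects. Counting such objects, together with a deletion argument, gives Theorems~\ref{thm:A} and~\ref{thm:B}.

The narrower question of induction by a central charge was studied by Igusa \cite{Ig}, by Apruzzese and Igusa \cite{AI}, and by Li and Liu \cite{LL}. Our argument in type $A$ was suggested by the wire diagrams of \cite{AI}. A related realizability problem for pseudo-lines was treated by linear programming by Felsner, Pilz and Schnider \cite{FPS}.

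Section~\ref{sec:prelim} recalls the results we use. Section~\ref{sec:inner} locates obstructions, and Section~\ref{sec:bounds} proves the bounds for stability data and their sharpness. Sections~\ref{sec:red} and~\ref{sec:dynkin} treat the red-path conjecture and Dynkin quivers.

\subsection*{Notation}
Throughout, $K$ is an arbitrary field and $\cA$ is an essentially small abelian length category. Objects are counted up to isomorphism, and the \emph{rank} of $\cA$ is the number of its simple objects. We write vectors of $K_0(\cA)\otimes\bQ$ in the basis of simple classes. The $s$th coordinate of $\x$ is $\x(s)$, and $\x\geq0$ means that all coordinates are nonnegative. The extension closure of a collection of objects is denoted by $\Filt$. A thin indecomposable representation of a tree quiver is denoted by the list of vertices in its support, such as $123$.

\section{Preliminaries}\label{sec:prelim}

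\subsection{Stability data and obstructions}
A \emph{stability data} on $\cA$ is a family of nonzero extension-closed subcategories $\Pi_\varphi$ indexed by a totally ordered set $\Phi$. One requires that $\Hom(\Pi_\psi,\Pi_\varphi)=0$ for $\psi>\varphi$, and that each nonzero object has a finite filtration whose factors, starting from the subobject, lie in $\Pi_\varphi$'s of strictly decreasing phase. It is \emph{wide} if every $\Pi_\varphi$ is closed under kernels and cokernels. In that case each $\Pi_\varphi$ is a length category, and every simple object of $\cA$ is stable. We write $\phi(B)$ for the phase of a stable object $B$.

A \emph{stability function} is an isomorphism-invariant map $\mu$ from the nonzero objects to a totally ordered set such that, for each exact sequence $0\to L\to M\to N\to0$ of nonzero objects, the sequence $\mu(L),\mu(M),\mu(N)$ is constant or strictly monotone. It \emph{induces} the stability data formed by its semistable objects, grouped and ordered by their values.

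In finite rank $d$, a \emph{red path} is a continuous path $\gamma$ in $\mathbb R^d$ from $(1,\dots,1)$ to $(-1,\dots,-1)$ such that $\langle\gamma(t),[M]\rangle$ has a unique zero $t_M$ for every $M\neq0$. Then $M\mapsto t_M$ is a stability function \cite[Theorem~4.8]{BST}.

\begin{definition}
An \emph{obstruction} for a wide stability data is a finitely supported family of rational numbers $c_B$, indexed by the stable objects, such that $\sum_Bc_B[B]=0$ and the partial sums $\sum_{\phi(B)\leq\varphi}c_B[B]$, $\varphi\in\Phi$, are nonnegative and not all zero.
\end{definition}

The stable classes of phase $\varphi$ span the same subspace as all classes of objects in $\Pi_\varphi$. The criterion of Li and Qu therefore takes the following form.

\begin{theorem}[{\cite[Theorem~3.9 and Corollary~5.2]{LQ}}]\label{thm:LQ}
A wide stability data is induced if and only if it has no obstruction. If the phase set and the rank are finite, it is induced if and only if it is induced by a red path.
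\end{theorem}

We also need their description of the Happel--Reiten--Smal\o{} tilts of $\cA$.

\begin{lemma}[{\cite[Lemmas~4.1 and~4.6]{LQ}}]\label{lem:heart}
Let $\Pi_1,\dots,\Pi_n$ be a wide stability data on $\cA$, listed by increasing phase, and let $0\leq j<n$. There is a bounded heart $\mathcal H_j\subseteq D^b(\cA)$ which is a length category and on which
\[
\Pi_{j+1},\dots,\Pi_n,\ \Pi_1[1],\dots,\Pi_j[1]
\]
is a wide stability data. The first and last subcategories in this list are Serre in $\mathcal H_j$, and the natural map $K_0(\mathcal H_j)\to K_0(\cA)$ is an isomorphism.
\end{lemma}

\subsection{Maximal green sequences}\label{subsec:mgs}
A \emph{maximal green sequence} of length $m$ is an unrefinable chain $0=\cT_0\subsetneq\dots\subsetneq\cT_m=\cA$ of torsion classes. A sequence of bricks $B_1,\dots,B_m$ is \emph{backward orthogonal} if $\Hom(B_j,B_i)=0$ for $i<j$.

Maximal green sequences correspond to the finite backward orthogonal sequences into which no further brick can be inserted; see \cite{Ig}, Demonet's appendix to \cite{DK}, and \cite[Section~2]{LL} for length categories. These are exactly the sequences of bricks for which $\Filt(B_1),\dots,\Filt(B_m)$ is a stability data. This stability data is wide, because the extension closure of pairwise $\Hom$-orthogonal bricks is a wide subcategory with these bricks as its simple objects \cite{Ri}.

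The chain and the stability data determine each other, by $\cT_i=\Filt(B_{m-i+1},\dots,B_m)$. A stability function induces one if and only if it induces the other. In rank $d$, exactly $m-d$ of the bricks are not simple.

\section{Obstructions and inner stable objects}\label{sec:inner}

\subsection{Configurations}
We shall delete stable classes that play no role in an obstruction. The result need not come from a category, so we first isolate the numerical properties that survive deletion.

Let $\Sigma$ be a finite set, and let $\cB_1,\dots,\cB_n$ be finite, possibly empty, sets of nonzero vectors in $\bQ_{\geq0}^\Sigma$. For $I\subseteq\Sigma$ and $0\leq j\leq n$, let $C_j^I$ be the convex cone generated by those vectors of
\[
(-\cB_1)\cup\dots\cup(-\cB_j)\cup\cB_{j+1}\cup\dots\cup\cB_n
\]
whose support is contained in $I$. Put $C_j=C_j^\Sigma$.

\begin{definition}
The sequence $(\cB_1,\dots,\cB_n)$ is a \emph{configuration} if every unit vector belongs to some $\cB_j$ and the following conditions hold.
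\begin{enumerate}
\item[(C1)] Every cone $C_j^I$ is generated by a basis of $\bQ^I$.
\item[(C2)] For $1\leq j\leq n$, the vectors of $\cB_j$ span distinct extreme rays of $C_{j-1}$, and their negatives span distinct extreme rays of $C_j$.
\end{enumerate}
An \emph{obstruction} for a configuration is a nonzero family $(c_\beta)$ of rational numbers, indexed by its vectors, whose partial sums
\[
\x_j=\sum_{i\leq j}\ \sum_{\beta\in\cB_i}c_\beta\beta
\]
satisfy $\x_j\geq0$ for all $j$ and $\x_n=0$.
\end{definition}

The sets $\cB_j$ are disjoint by (C1). Each is linearly independent by (C2), so the partial sums of an obstruction are not all zero. We write $d=|\Sigma|$ and $m=\sum_j|\cB_j|$.

Reversing the order of the sets and replacing $c_\beta$ by $-c_\beta$ gives another configuration with an obstruction. Its cones are $-C_{n-j}$ and its partial sums are $\x_{n-j}$. We refer to this symmetry as \emph{duality}.

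\begin{lemma}\label{lem:config}
Consider a wide stability data on $\cA$ and a finite set $\Sigma$ of simple objects. Suppose that the stable objects with all composition factors in $\Sigma$ have their phases among $\varphi_1<\dots<\varphi_n$. Then these objects have distinct classes, and the sets $\cB_j$ of classes of those of phase $\varphi_j$ form a configuration.
\end{lemma}

\begin{proof}
For $I\subseteq\Sigma$, let $\cA_I$ be the Serre subcategory generated by $I$. The nonzero categories $\Pi_\varphi\cap\cA_I$ form a wide stability data on $\cA_I$, whose stable objects are the stable objects of $\cA$ lying in $\cA_I$. Apply Lemma~\ref{lem:heart} to it.

The objects of each heart are filtered by stable objects and shifted stable objects, so their classes generate the corresponding cone $C_j^I$. This cone is also generated by the classes of the simple objects of the heart, which form a basis. The remaining cone $C_n^I$ is the negative orthant. This proves (C1).

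Now take $I=\Sigma$. The stable objects of the first and last phases of a heart are simple in that heart, because these subcategories are Serre. This gives (C2) and the finiteness of $\cB_j$, and it shows that stable objects of the same phase have distinct classes. Those of different phases have distinct classes by (C1).
\end{proof}

\begin{definition}
A vector $\beta\in\cB_j$ is \emph{initial at} $s\in\Sigma$ if $\beta(s)>0$ and all vectors of $\cB_1,\dots,\cB_{j-1}$ vanish at $s$. It is \emph{terminal at} $s$ if $\beta(s)>0$ and all vectors of $\cB_{j+1},\dots,\cB_n$ vanish at $s$. It is \emph{inner} if it is neither initial nor terminal at any coordinate.
\end{definition}

\begin{lemma}\label{lem:initial}
Let $\beta\in\cB_j$ be initial at $s$.
\begin{enumerate}
\item If $s\in I$ and $i<j$, then $C_i^I=C_i^{I\setminus\{s\}}+\bQ_{\geq0}\gamma$ for some $\gamma$ with $\gamma(s)>0$.
\item All extreme rays of $C_{j-1}$ other than that of $\beta$ vanish at $s$. In particular, so do all other vectors of $\cB_j$.
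\item In every obstruction, $c_\beta\geq0$.
\end{enumerate}
The dual statements hold for terminal vectors. There are exactly $d$ initial and $d$ terminal vectors.
\end{lemma}

\begin{proof}
In (1), the $s$th coordinate is nonnegative on $C_i^I$. It vanishes exactly on the face $C_i^{I\setminus\{s\}}$, which has dimension $|I|-1$. By (C1), exactly one extreme ray lies outside this face. This proves (1), and (2) follows by taking $I=\Sigma$ and $i=j-1$. Then $\x_j(s)=c_\beta\beta(s)$, which proves (3).

By (2), each coordinate has exactly one initial vector. Conversely, $\beta$ determines $s$, since the other extreme rays of $C_{j-1}$ span the hyperplane of vectors vanishing at $s$.
\end{proof}

The next lemma is the numerical form of mutation of $c$-vectors.

\begin{lemma}\label{lem:transition}
For $1\leq j\leq n$, the cones $C_{j-1}$ and $C_j$ are generated by bases $\cB_j\cup\{\gamma_1,\dots,\gamma_r\}$ and $(-\cB_j)\cup\{\gamma_1',\dots,\gamma_r'\}$, respectively, where
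\[
\gamma_i'=\gamma_i+\sum_{\beta\in\cB_j}a_{i\beta}\beta,\qquad a_{i\beta}\geq0.
\]
If $(c_\beta)$ is an obstruction and $\x_{j-1}=\sum_it_i\gamma_i+\sum_{\beta\in\cB_j}t_\beta\beta$, then
\begin{equation}\label{eq:transition}
\x_j=\sum_it_i\gamma_i'+\sum_{\beta\in\cB_j}t_\beta'(-\beta),\qquad
t_\beta'=\sum_it_ia_{i\beta}-t_\beta-c_\beta.
\end{equation}
\end{lemma}

\begin{proof}
The two cones have the same image modulo the span of $\cB_j$. After reordering and rescaling, their remaining extreme generators are therefore congruent in pairs modulo this span. Each $\gamma_i'$ is a positive multiple of a generator of $C_j$ outside $-\cB_j$. Hence it lies in $C_{j-1}$, and $a_{i\beta}\geq0$. Formula \eqref{eq:transition} follows by substitution.
\end{proof}

\subsection{Locating an obstruction}
Every obstruction forces two inner vectors that are not in equal or adjacent sets.

\begin{proposition}\label{prop:inner}
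Given an obstruction, there is a least index $a$ with $\x_a\notin-C_a$ and a greatest index $b$ with $\x_{b-1}\notin C_{b-1}$. Both $\cB_a$ and $\cB_b$ contain an inner vector, and $b\geq a+2$.
\end{proposition}

\begin{proof}
Let $q$ be maximal with $\x_q\neq0$. Then $\x_q$ is a linear combination of $\cB_{q+1}$, and some coefficient is positive because $\x_q\geq0$. By (C2), $\x_q\notin-C_q$. Thus $a$ exists, and $0<a<n$.

Apply Lemma~\ref{lem:transition} with $j=a$. Since $\x_{a-1}\in-C_{a-1}$, all $t_i$ and $t_\beta$ are nonpositive. Hence $t_\beta'>0$ for some $\beta\in\cB_a$. If $\beta$ were terminal at $s$, the dual of Lemma~\ref{lem:initial}(2) would give $\x_a(s)=-t_\beta'\beta(s)<0$. If $\beta$ were initial at $s$, we would have $0=\x_{a-1}(s)=t_\beta\beta(s)$ and $c_\beta\geq0$, so \eqref{eq:transition} would give $t_\beta'\leq0$. Therefore $\beta$ is inner. By duality, $b$ exists and $\cB_b$ contains an inner vector.

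It remains to show that $\x_{a+1}\notin C_{a+1}$. Expand $\x_a$ in a basis generating $C_a$. We have just seen that positive coefficients occur only on the rays of $-\cB_a$. If $\x_{a+1}\in C_{a+1}$, then Lemma~\ref{lem:transition} with $j=a+1$ shows that negative coefficients occur only on the rays of $\cB_{a+1}$. It follows that $\x_a\leq0$. Hence $\x_a=0$, contrary to $\x_a\notin-C_a$.
\end{proof}

\section{Wide stability data and sharp bounds}\label{sec:bounds}

\subsection{The number of phases}
We first keep the indices $a$ and $b$ away from the two ends. Put $\epsilon_i=1$ if $|\cB_i|\leq1$, and $\epsilon_i=0$ otherwise.

\begin{lemma}\label{lem:ends}
If a configuration has an obstruction, then $n\geq7$. More precisely, $n\geq7+\epsilon_3+\epsilon_{n-2}$ and $m\geq9$.
\end{lemma}

\begin{proof}
The vectors of $\cB_1$ are initial. They are multiples of unit vectors, since $C_0$ is the positive orthant. A noninitial vector of $\cB_2$ would therefore lie in the span of $\cB_1$. But $(-\cB_1)\cup\cB_2$ is linearly independent, by (C2) for $C_1$. So the vectors of $\cB_2$ are initial too. Proposition~\ref{prop:inner} gives $a\geq3$. Dually $b\leq n-2$, and hence $n\geq7$.

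Suppose that $a=3$ and $|\cB_3|\leq1$. Then $\cB_3=\{\beta\}$ with $\beta$ inner. We have $c_\eta\geq0$ for $\eta\in\cB_1\cup\cB_2$, so $\x_3\notin-C_3$ forces $c_\beta<0$.

Let $J$ be the union of the supports of the vectors in $\cB_1\cup\cB_2$. By Lemma~\ref{lem:initial}, these vectors are in bijection with $J$, so they form a basis of $\bQ^J$. Also $\beta\in\bQ^J$, because $\beta$ is not initial. As $\beta$ spans an extreme ray of $C_2$, Lemma~\ref{lem:transition} gives
\[
\beta=\gamma+\sum_{\eta\in\cB_2}a_\eta\eta,
\]
where $\gamma$ spans an extreme ray of $C_1$ other than those of $\cB_2$. Since $\gamma\in\bQ^J$, it is a positive multiple of a vector in $-\cB_1$. Now
\[
\x_3=\Bigl(c_\beta\gamma+\sum_{\eta\in\cB_1}c_\eta\eta\Bigr)+\sum_{\eta\in\cB_2}(c_\eta+c_\beta a_\eta)\eta.
\]
The first term is a nonnegative combination of $\cB_1$. If $\eta\in\cB_2$ is initial at $s$, then $(c_\eta+c_\beta a_\eta)\eta(s)=\x_3(s)\geq0$. Thus $\x_3\in-C_3$, a contradiction.

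We conclude that $a\geq3+\epsilon_3$, and dually $b\leq n-2-\epsilon_{n-2}$. The bound on $n$ follows from $b\geq a+2$. To bound $m$, first remove the empty sets from the configuration. Then $m\geq n+(1-\epsilon_3)+(1-\epsilon_{n-2})\geq9$.
\end{proof}

\subsection{The number of nonsimple stable objects}
A vector that is both initial and terminal can be deleted.

\begin{lemma}\label{lem:delete}
Suppose that a configuration has an obstruction, and that $\beta\in\cB_j$ is initial at $s$ and terminal at $s'$. Deleting $\beta$, and also the coordinate $s$ if $s=s'$, gives a configuration with an obstruction.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:initial}(3) and its dual give $c_\beta=0$, so the obstruction survives. The new cones are contained in the old ones, so (C2) is inherited.

If $s=s'$, then $\beta$ is the only vector that is nonzero at $s$. It is thus the unit vector at $s$, and (C1) is inherited as well.

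Let $s\neq s'$. Then $\beta$ is not a unit vector, and it suffices to check (C1) for sets $I$ containing $s$ and $s'$. Earlier vectors vanish at $s$, later vectors vanish at $s'$, and the other vectors of $\cB_j$ vanish at both. The new cone at position $i$ is therefore
\[
C_i^{I\setminus\{s\}}+C_i^{I\setminus\{s'\}}.
\]
If $i<j$, Lemma~\ref{lem:initial}(1) gives $C_i^{I\setminus\{s'\}}=C_i^{I\setminus\{s,s'\}}+\bQ_{\geq0}\gamma$ with $\gamma(s)>0$. So the new cone is $C_i^{I\setminus\{s\}}+\bQ_{\geq0}\gamma$, which is generated by a basis of $\bQ^I$. The case $i\geq j$ is dual.
\end{proof}

\begin{theorem}\label{thm:five}
A wide stability data on $\cA$ is induced if at most five of its stable objects are not simple in $\cA$.
\end{theorem}

\begin{proof}
We first show that $m-d\geq6$ for every configuration with an obstruction. The deletion in Lemma~\ref{lem:delete} decreases $m$ and does not increase $m-d$. We may therefore assume that no vector is both initial and terminal. There are then $d$ initial vectors, $d$ terminal vectors and, by Proposition~\ref{prop:inner}, at least two inner vectors. If $d\geq4$, this gives $m-d\geq d+2\geq6$. If $d\leq3$, Lemma~\ref{lem:ends} gives $m-d\geq9-3=6$.

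Suppose that the given stability data is not induced. By Theorem~\ref{thm:LQ} it has an obstruction $(c_B)$. Let $\Sigma$ be the finite set of composition factors of the objects $B$ with $c_B\neq0$. At most $|\Sigma|+5$ stable objects have all their composition factors in $\Sigma$. By Lemma~\ref{lem:config}, their classes form a configuration with an obstruction and with $m-d\leq5$. This is impossible.
\end{proof}

\subsection{Sharpness of the bounds}
The following example was found by folding the seven-phase $D_4$ example \cite[Example~4.10]{LQ} along its diagram symmetry.

\begin{example}\label{ex:nine}
Let $\Lambda$ be the algebra of the quiver $3\to2\to1$ with an additional loop $\varepsilon$ at $3$, subject to $\varepsilon^2=0$. It is a string algebra without bands, so its indecomposable modules are the string modules \cite{BR}. There are fifteen. Six are the modules $1,2,3,12,23,123$ on which $\varepsilon$ acts as zero. Put $R_0=3$, $R_1=23$ and $R_2=123$. The other nine are the extensions
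\begin{equation}\label{eq:Mij}
0\to R_j\to M_{ij}\to R_i\to0\qquad(0\leq i,j\leq2)
\end{equation}
in which $\varepsilon$ maps the top of $R_i$ onto the top of $R_j$. Define $B_1,\dots,B_9$ by the following table, which also lists the substrings giving proper submodules and proper quotients.
\[
\begin{array}{c|c|c|l|l}
i&B_i&[B_i]&\text{submodules}&\text{quotients}\\\hline
1&1&(1,0,0)&&\\
2&12&(1,1,0)&1&2\\
3&123&(1,1,1)&1,\ 12&23,\ 3\\
4&2&(0,1,0)&&\\
5&M_{12}&(1,2,2)&1,\ 12,\ 123,\ 2&23,\ 3,\ M_{02},\ M_{01},\ M_{00},\ M_{10},\ M_{11}\\
6&23&(0,1,1)&2&3\\
7&M_{02}&(1,1,2)&1,\ 12,\ 123&3,\ M_{01},\ M_{00}\\
8&M_{01}&(0,1,2)&2,\ 23&3,\ M_{00}\\
9&3&(0,0,1)&&
\end{array}
\]
A basis of the maps between two string modules is obtained by matching a quotient substring of the source with a submodule substring of the target \cite{CB}. The table thus shows that $B_1,\dots,B_9$ is a backward orthogonal sequence of bricks, and that
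\begin{equation}\label{eq:orth}
\Hom(B_3,B_4)=\Hom(B_6,B_7)=0.
\end{equation}
The indecomposables missing from the table are the $M_{ij}$ with $j\leq i$. For $j<i$, the sequence \eqref{eq:Mij} is an HN filtration, while $M_{ii}\in\Filt(R_i)$. Hence $\Filt(B_1),\dots,\Filt(B_9)$ is a wide stability data. It defines a maximal green sequence of length nine in rank three, with six nonsimple stable objects. Finally,
\begin{equation}\label{eq:relation}
[B_3]-[B_4]=(1,0,1)=[B_7]-[B_6].
\end{equation}
So the coefficients $1,-1,1,-1$ on $B_3,B_4,B_6,B_7$ form an obstruction, and this stability data is not induced.
\end{example}

\begin{theorem}\label{thm:phases}
A wide stability data with $n$ phases and $r_i$ stable objects in the $i$th phase is induced if $n\leq6$, if $n=7$ and $\min(r_3,r_5)=1$, or if $n=8$ and $r_3=r_6=1$. Every other sequence $(r_1,\dots,r_n)$ of positive integers occurs for a wide stability data, over a finite-dimensional $K$-algebra, that is not induced.
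\end{theorem}

\begin{proof}
Suppose that there is an obstruction, and choose $\Sigma$ as in the proof of Theorem~\ref{thm:five}. Lemma~\ref{lem:config} gives a configuration $(\cB_1,\dots,\cB_n)$ with an obstruction and with $|\cB_i|\leq r_i$. Lemma~\ref{lem:ends} excludes each of the three listed cases. The first assertion follows from Theorem~\ref{thm:LQ}.

In Example~\ref{ex:nine} we may merge the phases of $B_3$ and $B_4$, or those of $B_6$ and $B_7$, or both pairs. The result is wide by \eqref{eq:orth}, and \eqref{eq:relation} still gives an obstruction. Together with the example itself, this realizes the sequences
\[
(1,1,2,1,2,1,1),\quad(1,1,2,1,1,1,1,1),\quad(1,1,1,1,1,2,1,1),\quad(1,1,1,1,1,1,1,1,1).
\]
Every remaining sequence arises from one of these by increasing entries and appending new ones. To realize it, replace $\Lambda$ by $\Lambda\times K^N$ and place the new simple modules in the required phases. The obstruction is unchanged.
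\end{proof}

\section{The shortest counterexamples to the red-path conjecture}\label{sec:red}

Six nonsimple bricks already suffice for a counterexample over a path algebra.

\begin{example}\label{ex:ten}
Let $Q$ be the square formed by the paths $3\to2\to1$ and $3\to4\to1$, without relations. Consider the following sequence of uniserial modules, each supported on one of the two paths:
\[
1,\ 12,\ 123,\ 2,\ 23,\qquad 14,\ 4,\ 143,\ 43,\ 3.
\]
Each half is backward orthogonal. The direct sums of modules in the first half are the representations $V$ with $V_4=0$ and $V_3\to V_2$ injective. The direct sums of modules in the second half are those with $V_2=0$ and $V_4\to V_1$ surjective. There are no nonzero maps from the second kind to the first.

Every representation $V$ has the subrepresentation $V'$ given by
\[
V_1'=\operatorname{Im}(V_4\to V_1),\quad V_2'=0,\quad V_3'=\operatorname{Ker}(V_3\to V_2),\quad V_4'=V_4.
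\]
It is of the second kind, and $V/V'$ is of the first kind. Hence HN filtrations exist, and the ten bricks define a maximal green sequence in rank four. The relation $[123]-[2]+[4]-[143]=0$ is an obstruction.
\end{example}

\begin{theorem}\label{thm:mgs}
A maximal green sequence of length $m$ in an abelian length category of rank $d$ is induced by a red path if $d\leq2$ or $m\leq d+5$. For every $d\geq3$, some $K$-algebra of rank $d$ has a maximal green sequence of length $d+6$ that is not induced by any stability function. For $d\geq4$ it can be chosen to be a path algebra.
\end{theorem}

\begin{proof}
Let $B_1,\dots,B_m$ be the bricks of the sequence. By Theorem~\ref{thm:LQ}, an inducing stability function yields an inducing red path. If $m\leq d+5$, such a function exists by Theorem~\ref{thm:five}.

Let $d\leq2$. The brick $B_1$ is simple. For $M\neq0$, let $\sigma(M)$ be the proportion of composition factors of $M$ that differ from $B_1$. This slope is a stability function, and it determines the ray of $[M]$. By Lemma~\ref{lem:config}, no cone $C_j$ contains a line. So the intervals spanned by $\sigma(B_1),\dots,\sigma(B_j)$ and by $\sigma(B_{j+1}),\dots,\sigma(B_m)$ are disjoint for each $j$. Since $\sigma(B_1)=0$, we obtain $\sigma(B_1)<\dots<\sigma(B_m)$. A stability function that is constant on each semistable subcategory, with values strictly increasing in the phase, induces the stability data \cite[Lemma~2.4]{LQ}. Thus $\sigma$ induces the sequence.

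Examples~\ref{ex:nine} and~\ref{ex:ten} give the counterexamples for $d=3$ and $d=4$. Multiplying the algebra by $K$ and appending the new simple module increases both the rank and the length by one, and preserves the obstruction.
\end{proof}

\section{Dynkin quivers}\label{sec:dynkin}

\subsection{Obstructed sequences}
An \emph{obstructed sequence} is a backward orthogonal sequence of bricks $B_1,\dots,B_m$ together with rational coefficients $c_1,\dots,c_m$, not all zero, whose partial sums $\x_t=\sum_{i\leq t}c_i[B_i]$ satisfy $\x_t\geq0$ for all $t$ and $\x_m=0$. No maximality is required.

\begin{lemma}\label{lem:obstructed}
For a Dynkin quiver $Q$, conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:D} are each equivalent to the absence of obstructed sequences in $\md KQ$.
\end{lemma}

\begin{proof}
Suppose that a wide stability data has an obstruction. List the stable objects with nonzero coefficient by increasing phase, putting positive coefficients first within each phase. The resulting sequence is backward orthogonal. Within a phase its partial sums first increase and then decrease, so they remain nonnegative. Hence the absence of obstructed sequences implies (1). Condition (1) implies (2) by Theorem~\ref{thm:LQ}.

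Finally, $\md KQ$ has finitely many bricks. An obstructed sequence therefore extends to a maximal green sequence, which has an obstruction. So (2) fails if an obstructed sequence exists.
\end{proof}

The existence of an obstructed sequence is unchanged on passing to $Q^{\mathrm{op}}$: dualize the modules, reverse their order and negate the coefficients. We also have the sign rule
\begin{equation}\label{eq:sign}
c_t\geq0\ \text{ if $B_t$ is projective},\qquad c_t\leq0\ \text{ if $B_t$ is injective}.
\end{equation}
Indeed, if $B_t$ is the projective at a vertex $v$, then all earlier bricks vanish at $v$, and $\x_t(v)$ has the sign of $c_t$. The second assertion is dual.

\subsection{Type $A$}
Let $Q$ have type $A_d$, with vertices $1,\dots,d$ in order. We call the integers $0,\dots,d$ \emph{points}. A point $0<v<d$ is \emph{right} if $Q$ has the arrow $v\to v+1$, and \emph{left} if it has the arrow $v\leftarrow v+1$. The points $0$ and $d$ are declared to be right.

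The indecomposables are the interval modules $M(i,j)$ with support $\{i+1,\dots,j\}$, where $0\leq i<j\leq d$. We have $\Hom(M(i,j),M(i',j'))\neq0$ exactly when the supports meet and
\begin{equation}\label{eq:hom}
\begin{aligned}
&i=i',\quad\text{or $i<i'$ and $i'$ is left},\quad\text{or $i'<i$ and $i$ is right};\quad\text{and}\\
&j=j',\quad\text{or $j<j'$ and $j$ is left},\quad\text{or $j'<j$ and $j'$ is right}.
\end{aligned}
\end{equation}
For $\x\in\bQ^d$, put $\x(0)=\x(d+1)=0$ and $q_v(\x)=\x(v)-\x(v+1)$. The value of $q_v$ on $[M(i,j)]$ is $1$ for $v=j$, $-1$ for $v=i$, and $0$ otherwise.

\begin{lemma}\label{lem:right}
There is no obstructed sequence consisting only of modules $M(i,j)$ with $i$ and $j$ right.
\end{lemma}

\begin{proof}
Suppose that there is one, and discard the bricks with coefficient zero. Let $\cF_t$ be the smallest torsion-free class containing $B_1,\dots,B_t$. Then $\Hom(B_t,\cF_{t-1})=0$. For right points $u<v<w$ there is an exact sequence
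\[
0\to M(v,w)\to M(u,w)\to M(u,v)\to0.
\]
So $\cF_t$ contains the first term if it contains the middle one, and it contains the middle term if it contains both ends.

Call a right point $w>v$ an \emph{anchor} of $v$ at time $t$ if $q_w(\x_t)>0$ and $M(v,w)\in\cF_t$. We claim that every right point $v$ with $\x_t(v+1)>0$ has an anchor at time $t$. This is clear for $t=0$. Assume it at time $t-1$, and let $B_t=M(i,j)$. In passing to time $t$, the value of $q_i$ changes by $-c_t$, that of $q_j$ changes by $c_t$, and the others stay fixed.

\emph{Case $c_t>0$.} We first show that every right point $v<j$ with $M(v,j)\in\cF_t$ has an anchor at time $t$. If $q_j(\x_t)>0$, take $j$. Otherwise
\[
\x_{t-1}(j+1)=\x_t(j+1)\geq\x_t(j)\geq c_t>0.
\]
Then $j$ has an anchor $w>j$ at time $t-1$, and $w$ is an anchor of $v$ at time $t$.

Now let $v$ be right with $\x_t(v+1)>0$. If $i\leq v<j$, then $M(v,j)\in\cF_t$ and we are done. Otherwise $v$ has an anchor at time $t-1$. This anchor persists unless it is $i$, and in that case again $M(v,j)\in\cF_t$.

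\emph{Case $c_t<0$.} Here $\x_{t-1}(i+1)\geq-c_t>0$, so $i$ has an anchor $w$ at time $t-1$. Since $\Hom(M(i,j),M(i,w))=0$, rule \eqref{eq:hom} gives $w>j$. Thus $M(j,w)\in\cF_{t-1}$ and $q_w(\x_t)>0$. As $\x_t\leq\x_{t-1}$, every right point $v$ with $\x_t(v+1)>0$ has an anchor at time $t-1$. This anchor persists unless it is $j$, and in that case $w$ replaces it. The claim is proved.

At the last step, $\x_{m-1}=-c_m[B_m]$ forces $c_m<0$. The second case then produces a point $w$ with $q_w(\x_m)>0$, contrary to $\x_m=0$.
\end{proof}

\begin{proposition}\label{prop:A}
If no four arrows of $Q$ read $\to\,\to\,\leftarrow\,\leftarrow$ or $\leftarrow\,\leftarrow\,\to\,\to$, then $\md KQ$ has no obstructed sequence.
\end{proposition}

\begin{proof}
Reversing the numbering if necessary, assume that at least as many arrows point right as left. Then there are at most two left points. Otherwise there would be at least three arrows in each direction, and comparing the positions of the second arrows of each kind would give a forbidden pattern.

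Suppose that there is an obstructed sequence. Let $c(i,j)$ be the coefficient of $M(i,j)$, taken to be zero if this module does not occur. Summing the equations $q_v(\x_m)=0$ over all left points $v$ gives
\begin{equation}\label{eq:balance}
\sum_{i\text{ right},\ j\text{ left}}c(i,j)=\sum_{i\text{ left},\ j\text{ right}}c(i,j).
\end{equation}
If there is at most one left point, the modules in the first sum are projective and those in the second are injective. By \eqref{eq:sign}, all their coefficients vanish. This contradicts Lemma~\ref{lem:right}.

Suppose that there are two left points $p<p'$. The hypothesis gives $p\leq2$ and $p'\geq d-2$. Hence the modules in the first sum are projective, except possibly $M(0,p')$. Those in the second sum are injective, except possibly $M(p,d)$.

By \eqref{eq:hom}, there are nonzero maps $M(0,p)\to M(0,j)$ for all $j$, and $M(0,p')\to M(0,j)$ for all $j\neq p$. So if $M(0,p')$ occurs, the partial sum ending with it has first coordinate $c(0,p)+c(0,p')$. This number is therefore nonnegative; by \eqref{eq:sign}, the same is true if $M(0,p')$ does not occur. Likewise there are nonzero maps $M(i,d)\to M(p',d)$ for all $i$, and $M(i,d)\to M(p,d)$ for all $i\neq p'$, which give $c(p,d)+c(p',d)\leq0$.

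It now follows from \eqref{eq:sign} and \eqref{eq:balance} that only five modules having a left point as an end can have nonzero coefficients. These modules and their coefficients are
\[
\begin{array}{ccccc}
M(0,p)&M(0,p')&M(p,p')&M(p,d)&M(p',d)\\
\lambda&-\lambda&\lambda-\lambda'&\lambda'&-\lambda'
\end{array}
\]
with $\lambda,\lambda'\geq0$. The middle coefficient is determined by $q_p(\x_m)=0$. There are nonzero maps from each of these modules to the next, and from the second to the fourth. So those with nonzero coefficient occur in the displayed order.

Write $\x_t=\y_t+\z_t$, where $\y_t$ is the contribution of these five modules. The successive values of $\y_t$ are
\[
0,\quad\lambda[M(0,p)],\quad-\lambda[M(p,p')],\quad-\lambda'[M(p,p')],\quad\lambda'[M(p',d)],\quad0.
\]
We show that $\z_t\geq0$ for all $t$. This is clear when $\y_t\leq0$.

Suppose that $\y_t=\lambda[M(0,p)]\neq0$. Then $M(0,p')$ occurs after time $t$, and so does every $M(0,j)$ in the sequence with $j\neq p$. Hence $\z_t(1)=0$. Moreover, $\z_t(v)=\x_t(v)\geq0$ for $v>p$, and $\z_t(p)=\z_t(p+1)$ because $q_p(\z_t)=0$. Since $p\leq2$, this covers all coordinates.

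Suppose that $\y_t=\lambda'[M(p',d)]\neq0$. Then $M(p,d)$ has already occurred, so $\z_t(d)=\z_m(d)=0$. Moreover, $\z_t(v)=\x_t(v)\geq0$ for $v\leq p'$, and $\z_t(p'+1)=\z_t(p')$. Since $d\leq p'+2$, this again covers all coordinates.

By Lemma~\ref{lem:right}, all coefficients contributing to $\z_t$ vanish. Then $\y_t=\x_t\geq0$ for all $t$, which forces $\lambda=\lambda'=0$. Thus every coefficient is zero, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:dynkin}
For a connected Dynkin quiver $Q$, the three conditions of Theorem~\ref{thm:D} are equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:obstructed}, we must show that obstructed sequences exist exactly when (3) fails. We may replace $Q$ by $Q^{\mathrm{op}}$ at any stage.

\emph{Type $A$.} One direction is Proposition~\ref{prop:A}. For the other, assume that there are points $0=v_0<v_1<\dots<v_5=d$ with $v_1,v_2$ left and $v_3,v_4$ right. Put $N_{ab}=M(v_a,v_b)$. By \eqref{eq:hom}, the sequence
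\[
N_{05},\ N_{12},\ N_{34},\ N_{14},\ N_{03},\ N_{25}
\]
is backward orthogonal. Give it the coefficients $1,-1,-1,1,-1,-1$. The partial sums are constant on each of the five blocks of vertices cut out by the $v_a$. Their values on the blocks are
\[
11111,\quad10111,\quad10101,\quad11211,\quad00111,\quad00000.
\]
So the sequence is obstructed.

\emph{Type $D_4$, with the branch vertex a sink.} Label the branch vertex $0$ and the leaves $1,2,3$. The indecomposables are the projectives $P_0,\dots,P_3$, the injectives $I_0,\dots,I_3$, the modules $012,013,023$, and a module $X$ of class $(2,1,1,1)$. Suppose that there is an obstructed sequence. Applying the form $2\x(0)-\x(1)-\x(2)-\x(3)$ to $\x_m=0$ gives
\[
2c(P_0)+c(P_1)+c(P_2)+c(P_3)+c(X)=c(I_0)+c(I_1)+c(I_2)+c(I_3).
\]
The right side is nonpositive by \eqref{eq:sign}. The module $X$ has a nonzero map to every nonprojective indecomposable, so only projectives can precede it. If $c(X)<0$, the leaf coordinates of the partial sum ending with $X$ give $c(P_k)\geq-c(X)$ for $k=1,2,3$. The left side is then positive, which is impossible. Hence $c(X)\geq0$, and all displayed coefficients vanish. The three remaining classes are linearly independent, so their coefficients vanish too. This is a contradiction.

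\emph{Type $D_4$, other orientations.} We may take the quiver $Q'$ with arrows $3\to2\to1$ and $4\to2$. The modules $123,\,2,\,24,\,1234$ with coefficients $1,-1,1,-1$ form an obstructed sequence. This is the obstruction found in \cite[Example~5.5]{LQ}.

\emph{Types $D_d$ with $d\geq5$, and types $E$.} Obstructed sequences are preserved by exact fully faithful functors. It therefore suffices to find a wide subcategory equivalent to $\md KQ'$ or its opposite. Over a Dynkin quiver, the extension closure of pairwise $\Hom$-orthogonal bricks is a wide subcategory equivalent to the category of representations of their $\operatorname{Ext}$-quiver; see \cite{Ri,IT}.

Choose a full subquiver of type $D_5$, with branch vertex $2$, short arms $a$ and $b$, and long arm $3,4$. If $2$ is neither a sink nor a source of this subquiver, use the simple modules at $a,b,2,3$. Otherwise we may assume that $2$ is a sink. If $3\to4$, use the bricks $a,\,b,\,23,\,4$. Their $\operatorname{Ext}$-quiver has arrows $a\to23$, $b\to23$ and $23\to4$, so it is $Q'$. If $4\to3$, use the bricks $a2,\,b2,\,3,\,4$. Their $\operatorname{Ext}$-quiver has arrows $4\to3$, $3\to a2$ and $3\to b2$, so it is $(Q')^{\mathrm{op}}$.
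\end{proof}

\begin{remark}
An obstructed sequence over a quotient of $KQ$ is also one over $KQ$. By the first paragraph of the proof of Lemma~\ref{lem:obstructed}, conditions (1) and (2) of Theorem~\ref{thm:D} therefore hold for all quotients of the path algebras in (3). This includes every Nakayama algebra given by a linearly oriented quiver of type $A$ with relations. We do not determine which quivers outside Dynkin type satisfy the red-path conjecture.
\end{remark}

\end{document}
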